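# Long-time asymptotics of a full Camassa–Holm soliton gas, uniformly in the number of solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full soliton gas of the Camassa–Holm equation together with the multisoliton solutions from which it is built. Each of $n$ spectral bands carries two interlaced families of $N$ poles, and the gas corresponds to $N=\infty$. Yan, Geng and Jia found the long-time asymptotics for $N=\infty$, $n=1$ and a restricted range of band endpoints. We prove a two-term expansion for any number and position of the bands. It is uniform for all $N\le\infty$ in the range $1\ll L\le cN$, where $L=|y|+|t|$, away from finitely many directions. The leading term is a finite-gap wave whose endpoints move when $N$ is finite. The correction is explicit and of order $L^{-1/2}$, and the remainder is $O(L^{-1}\log L)$. The main tool is an endpoint parametrix built from the harmonic oscillator, which satisfies all residue conditions exactly.

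## 1 Introduction

This paper concerns the Camassa–Holm (CH) equation
$$u_t-u_{txx}+2\omega u_x+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad \omega>0,$$
an integrable model of shallow water waves [3]. Inverse scattering gives its solutions in the parametric form $x=x(y,t)$, $u=u(y,t)$ [2]. Throughout, $L=|y|+|t|$.

Soliton gases originate in the kinetic theory of Zakharov [21]. Dyachenko, Zakharov and Zakharov [7] proposed a deterministic model, given by a Riemann–Hilbert (RH) problem with two reflection coefficients. When one coefficient vanishes, the asymptotics were obtained in [10] for the KdV equation and in [9] for the CH equation. Full gases, in which both coefficients are present, arise as limits of two interlaced families of poles. This construction appears in [12] for the focusing NLS equation. It is combined with long-time asymptotics in [20] for KdV and in [18] for the defocusing NLS equation in arbitrary genus. Large-$N$ condensates with one family of poles and differently scaled norming constants are studied in [11, 16].

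The closest work is that of Yan, Geng and Jia [19] on the full CH gas with one band. For the endpoints in their Case I they obtain an elliptic wave. The error is $O(t^{-1})$ in two outer sectors. In the central sector they find a $t^{-1/2}$ correction with error $O(t^{-1}\log t)$. As in [18, 20], the limit $N\to\infty$ is taken first, by comparing jump matrices on a fixed loop. The error of that comparison carries a factor $e^{CL}$, so it gives no information on the multisoliton solutions beyond $L\sim\log N$.

Our main result, Theorem 4.2, improves on [19] in two ways and keeps the same remainders.

* **The bands are arbitrary.** For one band this covers Case I, Case II, and a further regime with two stationary points (Remark 3.1). The restrictions $y\ne0$ and $r\rho\neq1$ of [19] are also removed.
* **The expansion is uniform in $N$.** It holds for the multisoliton solutions themselves, for all $L\le cN$.

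As a consequence, the gas approximates the multisoliton solution for $L=o(N^{2/3})$. For one band we show that this exponent is sharp and compute the drift (Corollary 4.4). Like [19], we exclude the critical directions. We do not treat $L>cN$.

For finite $N$ the $g$-function solves a constrained equilibrium problem of Lax–Levermore type [15]. A saturated interval, in the sense of [1], appears at each endpoint. It contains about $L^2/N$ poles, a number that may be small or large, so neither the Bessel nor the Airy parametrix applies uniformly. We use instead the fact that the interlacing product is a quotient of Weyl functions of the harmonic oscillator. The oscillator's spatial variable is allowed to depend analytically on the spectral parameter, a device familiar from double scaling limits [4]. The rest of the analysis uses the Deift–Zhou method [6], the triangular factorizations of [19], and the matrix outer model of [10].

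Section 2 states one RH problem for all $N\le\infty$. Section 3 constructs the $g$-function. Section 4 builds the parametrices and proves the asymptotic formulas.

## 2 The soliton gas and its multisoliton approximants

We use a variable $z$ for which the bands are real; the spectral parameter of [19] is $iz$. We write $f^*(z)=f(-z)$. Subscripts $\pm$ denote boundary values from above and below. The Pauli matrices are $\sigma_1,\sigma_3$, and $e_{12},e_{21}$ are matrix units.

Fix $0<\eta_1<\dots<\eta_{2n}<\frac12$ and set
$$E_j=[\eta_{2j-1},\eta_{2j}],\qquad E=\bigcup_{j=1}^nE_j,\qquad \epsilon_j=\frac{|E_j|}{4N},\qquad \theta(z)=zy-\frac{2\omega zt}{1-4z^2}.$$

**Assumption 2.1.** The functions $r_1,\rho_1$ are analytic near $E$ and positive in the interior of $E$, and $r_1\rho_1<1$ on $E$.

Zeros of any order at the endpoints are allowed, so the data of [19] are included. Define
$$B_N(z)=\prod_{j=1}^n\prod_{l=1}^N\frac{z-\eta_{2j-1}-(4l-3)\epsilon_j}{z-\eta_{2j-1}-(4l-1)\epsilon_j},\qquad B_\infty(z)=\prod_{j=1}^n\Big(\frac{z-\eta_{2j-1}}{z-\eta_{2j}}\Big)^{1/2},$$
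with $B_\infty(\infty)=1$. For $N\le\infty$ put
$$a=r_1B_N,\qquad b=\frac{\rho_1}{(1-r_1\rho_1)B_N},\qquad K=\begin{pmatrix}1&b\\-a&1\end{pmatrix},$$
$$q=\frac{1-ab}{1+ab}=1-2r_1\rho_1,\qquad \hat a=\frac{2a}{1+ab},\qquad \hat b=\frac{2b}{1+ab}.$$
For $N=\infty$ we have $\hat a_\pm=\mp i\hat r$ and $\hat b_\pm=\pm i\hat\rho$ in the interior of $E$, where $\hat r,\hat\rho>0$ and $\hat r\hat\rho=1-q^2$. In the notation of [19], $\hat r=2r/(1+r\rho)$ and $\hat\rho=2\rho/(1+r\rho)$.

**Riemann–Hilbert problem 1.** Find a scalar function $X(z)$ with the following properties.

1. $X$ is analytic off $E\cup(-E)$, and $X=1+O(z^{-1})$ at infinity.
2. With $\Psi=(Xe^{\theta},X^*e^{-\theta})$, the row vector $\Psi K$ extends analytically to a neighborhood of $E$.

For finite $N$, condition 2 says that $\Psi_1$ and $\Psi_2$ have simple poles at the poles of $a$ and $b$ respectively, with
$$\operatorname{Res}\Psi_1=(\operatorname{Res}a)\Psi_2,\qquad \operatorname{Res}\Psi_2=-(\operatorname{Res}b)\Psi_1 .$$
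Both coefficients are positive, so this is the pure-soliton problem of [19] with $2nN$ solitons. For $n=1$ the poles and norming constants are exactly those chosen there.

For $N=\infty$, condition 2 gives the jump of the full gas,
$$\Psi_+=\Psi_-\begin{pmatrix}q&-i\hat\rho\\-i\hat r&q\end{pmatrix}.$$
Under the assumptions of [19], $K^{\pm1}$ is bounded, so the endpoint conditions agree as well.

With $m=u-u_{xx}+\omega$, the reconstruction formulas of [2, 19] read
$$x_N=y+\log\frac{X}{X^*},\qquad \sqrt{\frac{m_N}{\omega}}=XX^*,\qquad u_N=-\frac\omega2\,\partial_z\log(XX^*),\qquad z=\tfrac12. \tag{2.1}$$

Let $\eta$ be an endpoint of $E_j$, and write $\epsilon=\epsilon_j$. Put $\iota=1$ at a left endpoint and $\iota=-1$ at a right endpoint. The coordinate $\zeta=\iota(\eta-z)$ is negative on the band. Define
$$h(\zeta)=2\sqrt\epsilon\,\frac{\Gamma(\frac34+\frac{\zeta}{4\epsilon})}{\Gamma(\frac14+\frac{\zeta}{4\epsilon})},\qquad h^\circ(\zeta)=\pm i\,h(-\zeta)\quad(\pm\operatorname{Im}\zeta>0).$$
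For $N=\infty$ we set $\epsilon=0$ and $h=h^\circ=\sqrt\zeta$.

**Proposition 2.2.**

(a) Near any compact part of $E_j$ that omits the other endpoint, $B_Nh^{-\iota}$ is analytic and equals $B_\infty\zeta^{-\iota/2}(1+O(N^{-2}))$.

(b) The function $B^\circ=B_N(h^\circ/h)^\iota$ is the same for both endpoints of $E_j$. Near compact subsets of the interior of $E_j$, the ratio $B^\circ/B_\infty$ is analytic and equals $1+O(N^{-2})$. If $|\operatorname{Im}z|$ is bounded below, then $B^\circ/B_N=1+O(e^{-c'N})$ for some $c'>0$.

*Proof.* By the recurrence for $\Gamma$, the $j$th factor of $B_N$ equals
$$\frac{h(z-\eta_{2j-1})}{h(z-\eta_{2j})}=\frac{h(\eta_{2j-1}-z)}{h(\eta_{2j}-z)}.$$
Stirling's formula gives $h=\sqrt\zeta\,(1+O(N^{-2}))$ on compact subsets of $\mathbb C\setminus(-\infty,0]$. The reflection formula gives $h(\zeta)=h(-\zeta)\tan(\frac{\pi\zeta}{4\epsilon}+\frac\pi4)$. Hence, for either endpoint,
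$$\frac{B^\circ}{B_N}=\mp i\tan\Big(\frac{\pi(z-\eta_{2j-1})}{4\epsilon}+\frac\pi4\Big),\qquad \pm\operatorname{Im}z>0 .$$
These formulas imply (a) and (b). ∎

A subscript $\infty$ or a superscript $\circ$ will indicate that $(B_N,h)$ is replaced by $(B_\infty,\sqrt\zeta)$ or by $(B^\circ,h^\circ)$. We also put $\Psi^\circ=\Psi K(K^\circ)^{-1}$.

## 3 Construction of the $g$-function

We look for
$$g(z)=\theta(z)+\int_E\log\frac{z-\lambda}{z+\lambda}\,\nu(\lambda)\,d\lambda, \tag{3.1}$$
where $\nu$ is real, vanishes off $E$, and has $|\nu|^{3/2}$ integrable. On each $E_j$ we require
$$|\nu|\le\frac1{4\epsilon_j},\qquad \operatorname{Re}g=0\ \text{ where }|\nu|<\frac1{4\epsilon_j},\qquad \nu\operatorname{Re}g\ge0. \tag{3.2}$$
Note that $g$ is odd and that $g_+-g_-=2\pi i\int_z^\infty\nu$ for $z>0$.

There is at most one solution. Indeed, two solutions satisfy $\int(\nu-\tilde\nu)\operatorname{Re}(g-\tilde g)\ge0$. This integral is minus the Green energy of $\nu-\tilde\nu$ in the right half-plane, so $\nu=\tilde\nu$.

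### 3.1 The $g$-function for $N=\infty$

Let $R_0(z)=\prod_l(z^2-\eta_l^2)^{1/2}\sim z^{2n}$, with cuts on $\pm E$. Set
$$g_\infty'(z)=\frac{y\,P_1(z^2)}{R_0(z)}+\frac{t\,P_2(z^2)}{(z^2-\frac14)^2R_0(z)}, \tag{3.3}$$
where $P_1$ is monic of degree $n$ and $\deg P_2\le n+1$. We require that $g'_\infty-\theta'$ be regular at $\frac12$, and that $g_\infty'$ have zero integral over each gap $(\eta_{2j-2},\eta_{2j-1})$, where $\eta_0=0$.

These linear conditions determine $P_1$ and $P_2$. A solution of the homogeneous system would give a polynomial of degree less than $n$ with a zero in each of the $n$ gaps.

Normalize by $g_\infty-\theta\to0$ at infinity. Then $\operatorname{Re}g_\infty$ vanishes on the imaginary axis, and by the gap conditions it vanishes on $E$. Since $P_1(z^2)$ has one zero in each gap, (3.1) and (3.2) hold with
$$\nu_\infty(z)=\frac{|P_1(z^2)|}{\pi|R_0(z)|}\,\big(y-v(z)t\big),\qquad v(z)=-\frac{P_2(z^2)}{(z^2-\frac14)^2P_1(z^2)}.$$

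The zeros of $\nu$ on $E$ are called *stationary points*. For $\nu_\infty$ there are at most two, because the numerator of (3.3) has degree at most $n+2$ in $z^2$ and vanishes in every gap.

A velocity is *critical* if it is one of the $v(\eta_l)$ or a critical value of $v$ on $E$. There are finitely many. **From now on $\mathcal S$ is a closed cone in the $(y,t)$-plane that meets the lines $y=v_ct$, with $v_c$ critical, only at the origin.**

**Remark 3.1.** Let $n=1$. In Case I of [19] the critical velocities are $\omega\hat\xi$ and $\omega\xi_*$. In both Cases I and II there is at most one stationary point.

These two cases are not exhaustive. As $\eta_1\to0$, the zeros of $P_1$ and $P_2$ in the gap tend to $0$. It follows that, locally uniformly on $(0,\eta_2)$,
$$v(z)\to\frac{\omega\,(z^2+\frac14-2\eta_2^2)}{4(\frac14-\eta_2^2)^{1/2}(\frac14-z^2)^2}.$$
If $\eta_2>\sqrt3/4$, the limit has a strict interior minimum at $z^2=4\eta_2^2-\frac34$. For such $\eta_2$ and small $\eta_1$, a whole sector of directions therefore has two stationary points.

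### 3.2 The $g$-function for finite $N$

In a small disk $|z-\eta|<2\delta$ we can write $g_\infty=\pm\pi i\int_\eta^\infty\nu_\infty+\sqrt\zeta\,s^\infty_\eta(z)$ for $\pm\operatorname{Im}z>0$. Here $s_\eta^\infty$ is analytic and real on the real axis, and
$$s_\eta^\infty(\eta)=c_\eta\,(y-v(\eta)t),\qquad c_\eta>0. \tag{3.4}$$
Thus $|s_\eta^\infty|\asymp L$ in $\mathcal S$.

For finite $N$ we replace $s\sqrt\zeta$ by
$$S(\zeta,s)=\int_0^s\sqrt{\zeta+\epsilon^2\lambda^2}\,d\lambda=\frac s2\sqrt V+\frac{\zeta}{2\epsilon}\log\frac{\sqrt V+\epsilon s}{\sqrt\zeta},\qquad V=\zeta+\epsilon^2s^2. \tag{3.5}$$
We use principal branches for $\operatorname{Re}s>0$ and extend $S$ as an odd function of $s$.

**Proposition 3.2.** For small $\delta$ there is $c>0$ such that (3.1)–(3.2) has a solution whenever $(y,t)\in\mathcal S$ and $0<L\le cN$. It has the following properties.

(a) In the disk $|z-\eta|<2\delta$,
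$$g(z)=\pm\pi i\int_\eta^\infty\nu+S(\zeta,s_\eta(z)),\qquad \pm\operatorname{Im}z>0, \tag{3.6}$$
where $s_\eta=s_\eta^\infty+O(L^3/N^2)$ is analytic and real on the real axis.

(b) Near $\eta=\eta_l$, the function $V=\zeta+\epsilon^2s_\eta^2$ has a single zero $\alpha_l=\eta_l+O(L^2/N^2)$. We have $\operatorname{Re}g=0$ on $\hat E=\bigcup_j[\alpha_{2j-1},\alpha_{2j}]$, and $|\nu|=1/(4\epsilon)$ on the saturated set $\Sigma=E\setminus\hat E$.

(c) The stationary points $z_0$ correspond one to one to those of $\nu_\infty$ and lie within $O(L^2/N^2)$ of them. They satisfy $|\nu'(z_0)|\asymp L$.

(d) Outside the disks $|z\mp\eta|<3\delta/2$,
$$g=g_\infty+\sum_\eta\frac{\epsilon^2s^\infty_\eta(\eta)^3}{6}\,G_\eta+O(L^5/N^4), \tag{3.7}$$
where the functions $G_\eta$ depend only on $E$.

*Proof. Step 1: a linear problem.* Let $f=(f_\eta)$ be bounded analytic functions on the annuli $\delta<|z-\eta|<2\delta$, real on the real axis. In each half-plane, outside the disks $|z\mp\eta|\le\delta$, define $G_f$ by $G_f(\infty)=0$ and
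$$G_f'(z)=\frac1{R_0(z)}\Big(Q(z^2)+\sum_\eta\frac1{2\pi i}\oint\frac{2\lambda R_0(\lambda)\,(\sqrt\zeta f_\eta)'(\lambda)}{z^2-\lambda^2}\,d\lambda\Big).$$
Each circle lies in its annulus and leaves $\pm z$ outside, and $Q$ is a real polynomial of degree less than $n$. The integrands are single-valued.

The function $G_f$ is odd, and it is imaginary on the imaginary axis. Its imaginary part is constant on each gap and its real part is constant on each band. As in Section 3.1, exactly one $Q$ makes the latter constants vanish.

By construction, $R_0\,(G_f-\sqrt\zeta f_\eta)'$ extends analytically to the disk around $\eta$. Integrating, we get on the annulus
$$G_f=\pm i\cdot\text{const}+\sqrt\zeta\,\big(f_\eta+(\mathcal Kf)_\eta\big),$$
with a real constant and with $(\mathcal Kf)_\eta$ analytic for $|z-\eta|<2\delta$. Taking circles of radius $5\delta/4$ and using the maximum principle shows that the linear map $\mathcal K$ is bounded in the supremum norms.

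If every $f_\eta$ is analytic in its whole disk, then $G_f=0$. We define $G_\eta$ to be $G_f$ when $f_\eta=1/\zeta$ and the other components vanish.

*Step 2: a fixed point.* For bounded analytic $s=(s_\eta)$ on the disks, real on the real axis and with $\|s-s^\infty\|\le L$, put
$$f_\eta(s)=\frac{S(\zeta,s_\eta)}{\sqrt\zeta}-s_\eta=\frac{\epsilon^2s_\eta^3}{6\zeta}+O(L^5/N^4).$$
On the annulus this is a convergent power series in $\epsilon^2s_\eta^2/\zeta$, multiplied by $s_\eta$. Its Lipschitz constant in $s$ is $O(L^2/N^2)$. For small $c$, the equation
$$s=s^\infty+\mathcal Kf(s)$$
therefore has a solution with $s-s^\infty=O(L^3/N^2)$. The function $g=g_\infty+G_{f(s)}$ satisfies (3.7). On each annulus it equals $\pm i\cdot\text{const}+S(\zeta,s_\eta)$.

*Step 3: continuation into the disks.* Since $\partial_\zeta V=1+O(L^2/N^2)$, the function $V$ has a single real zero, and $\operatorname{Im}V$ has the sign of $\operatorname{Im}\zeta$. Hence (3.5) continues $g$ analytically to each half-disk, continuously up to the real axis. We extend $g$ to the reflected disks as an odd function.

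The imaginary part of $g_+$ is absolutely continuous, and it is locally constant off $\pm E$. So (3.1) holds with $\nu=-\pi^{-1}\operatorname{Im}g_+'$. This also identifies the constant in (3.6).

Suppose $s_\eta>0$; the other sign is symmetric. Where $\zeta<0<V$, formula (3.5) gives $\operatorname{Re}g>0$ and $\nu=1/(4\epsilon)$. Where $V<0$, it gives $\operatorname{Re}g=0$ and
$$\pi\nu=\frac1{2\epsilon}\arcsin\frac{\epsilon s_\eta}{\sqrt{|\zeta|}}-\sqrt{|V|}\,\partial_\zeta s_\eta .$$
The first term lies between $s_\eta/(2\sqrt{|\zeta|})$ and $\pi/(4\epsilon)-\sqrt{|V|}/(2\epsilon)$. For $|\zeta|\le3\delta/2$ the second has modulus at most $CL\sqrt{|V|}\le CL\sqrt{|\zeta|}$. Choosing first $\delta$ and then $c$ small gives $0<\nu<1/(4\epsilon)$ there.

On the rest of $E$, the difference $\nu-\nu_\infty$ and its derivative are $O(L^3/N^2)$. In particular $|\nu|\le CL<1/(4\epsilon)$ there. This proves (3.2), (b) and (c). ∎

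## 4 Behavior of the potential as $|y|+|t|\to\infty$

By compactness it is enough to work in a narrow cone around one direction of $\mathcal S$. All estimates below are uniform for $N\le\infty$ and $L_0\le L\le cN$, with $c$ small and $L_0$ large.

### 4.1 The outer model

Let $R(z)=\prod_l(z^2-\alpha_l^2)^{1/2}\sim z^{2n}$ and $J_j=(\alpha_{2j-2},\alpha_{2j-1})$, where $\alpha_0=0$. The holomorphic differentials of the genus-$n$ curve with coordinates $(z^2,zR)$ are spanned by $z^{2l}dz/R$, $0\le l<n$. Choose a basis $\hat\omega_j$ with $2\int_{J_l}\hat\omega_j=\delta_{jl}$, and let $A(z)=\int_\infty^z\hat\omega$.

Then $A$ is odd, $A_++A_-\in\mathbb Z^n$ on $\hat E$, and $A_+-A_-=-\tau\mathbf e_j$ on $J_j$. Here $\tau$ is the period matrix, which is purely imaginary.

The Riemann theta function $\vartheta(\mathbf x)=\sum_{\mathbf l\in\mathbb Z^n}e^{\pi i\mathbf l\cdot\tau\mathbf l+2\pi i\mathbf l\cdot\mathbf x}$ is positive on $\mathbb R^n$, by Poisson summation. For $\varphi\in\mathbb R^n$ we use the Its–Matveev expression [13]
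$$T(z)=\prod_{j=1}^n\Big(\frac{z^2-\alpha_{2j-1}^2}{z^2-\alpha_{2j}^2}\Big)^{1/4}\frac{\vartheta(0)\,\vartheta(A(z)-\varphi)}{\vartheta(\varphi)\,\vartheta(A(z))}. \tag{4.1}$$
The points $A_+(\alpha_{2j-1})=\frac12(\mathbf e_1+\dots+\mathbf e_j)-\frac12\tau\mathbf e_j$ are odd half-periods. They account for all $n$ zeros of $\vartheta(A)$ on the curve. Thus $T$ has no poles and has at most inverse fourth-root singularities at $\pm\alpha_l$.

Let $p=z+O(z^{-1})$ be the coefficient of $y$ in $g_\infty$, formed with $\hat E$ in place of $E$. Define $U\in\mathbb R^n$ by $p_+-p_-=2\pi iU_j$ on $J_j$. Following [10], set
$$\dot T=pT+U\cdot\nabla_\varphi T,\qquad \mathbf T=\begin{pmatrix}T&T^*\\ \dot T&\dot T^*\end{pmatrix}.$$
Quasi-periodicity gives
$$\mathbf T_+=\mathbf T_-(-i\sigma_1)\ \text{ on }\hat E,\qquad \mathbf T_+=\mathbf T_-e^{-2\pi i\varphi_j\sigma_3}\ \text{ on }J_j.$$
The determinant is entire and odd, so its behavior at infinity gives $\det\mathbf T=-2z$.

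On $\hat E$ put $w=\hat r$ where $\nu<0$, and $w=1/\hat\rho$ where $\nu>0$. Define the real numbers
$$\Delta_j=\frac i\pi\int_{\hat E}\log w\;\hat\omega_{j,+}+\frac12\int_\Sigma\hat\omega_j,\qquad \varphi_j=\int_{\eta_{2j-1}}^{\eta_{2n}}\nu+\Delta_j, \tag{4.2}$$
and the function
$$\log D(z)=\frac{zR(z)}{\pi i}\Big[\int_{\hat E}\frac{\log w(\lambda)\,d\lambda}{R_+(\lambda)(\lambda^2-z^2)}+\Big(\sum_j2\pi i\Delta_j\int_{J_j}-\frac{\pi i}2\int_\Sigma\Big)\frac{d\lambda}{R(\lambda)(\lambda^2-z^2)}\Big].$$
The choice of $\Delta$ gives $D(\infty)=1$. Moreover $DD^*=1$, and $D_+D_-=w$ on $\hat E$. On the rest of the positive axis, $D_+/D_-$ has a factor $e^{2\pi i\Delta_j}$ on $J_j$ and a factor $-i$ on $\Sigma$.

The outer parametrix is
$$P=\mathbf T\,(De^{g})^{\sigma_3}.$$
It satisfies $P^*=P\sigma_1$, and $Pe^{-\theta\sigma_3}$ is analytic off $\pm E$. Its jumps are
$$P_+=P_-\begin{pmatrix}0&-i/w\\-iw&0\end{pmatrix}\ \text{on }\hat E,\qquad P_+=P_-\big(-ie^{2\pi i\int_z^\eta\nu}\big)^{\sigma_3}\ \text{on }\Sigma, \tag{4.3}$$
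where $\eta$ is the adjacent endpoint.

The functions $\mathbf T^{\pm1}$ and $D^{\pm1}$ are uniformly bounded on bounded sets away from $0$ and the endpoints. For $\mathbf T$ this follows from compactness in $\alpha$ and in $\varphi\bmod\mathbb Z^n$. For $D$ it follows from the integral formula, since $\log w$ is real and piecewise analytic, with at most logarithmic growth at the endpoints.

### 4.2 Opening lenses

Cut each band into segments, each containing exactly one endpoint or one stationary point. Thicken every segment to a rectangle of small half-height $\delta_1$, extended by $\delta_1$ past the endpoint if it contains one. We call these rectangles *boxes*. A side shared by two boxes is *inner*, and the other sides are *outer*. We may assume that $r_1,\rho_1$ and $1-r_1\rho_1$ have no zeros in the boxes except at endpoints.

In an endpoint box, (3.6) extends $s_\eta$ analytically to the whole box. Indeed, for $|\zeta|>\delta$ the quotient $(g\mp\pi i\int_\eta^\infty\nu)/\sqrt\zeta$ is analytic across the band, and $S(\zeta,s)/\sqrt\zeta$ is a small perturbation of $s$. The estimate $s_\eta=s_\eta^\infty+O(L^3/N^2)$ persists.

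On the band, $\zeta(s_\eta^\infty)^2=-(\pi\int_\eta^z\nu_\infty)^2$. This function has nonzero derivative along the segment, so it is injective in a thin box. Choosing $\delta_1$, the width of the cone, and $c$ small, in this order, we obtain the following.

* Throughout the box, $|s_\eta|\asymp L$, and $s_\eta$ lies in a prescribed narrow sector around the real axis.
* On the outer sides, $\operatorname{Re}g$ has the sign of $\nu$ on the segment, and $|\operatorname{Re}g|\ge c'L$.

The lens factors are
$$\Lambda=I-\frac q{\hat a}\,e_{12}\quad(\nu<0),\qquad \Lambda=I+\frac q{\hat b}\,e_{21}\quad(\nu>0).$$
For $\nu<0$, multiplication gives
$$\Psi\Lambda=\Psi K\begin{pmatrix}(1+ab)^{-1}&0\\0&\frac12\end{pmatrix}\mathcal N,\qquad \mathcal N=\begin{pmatrix}1&-1/\hat a\\ \hat a&1\end{pmatrix}. \tag{4.4}$$
Thus $\Psi\Lambda$ is an analytic vector times $\mathcal N$. The case $\nu>0$ reduces to this one by exchanging the two columns, which replaces $(a,b,g,D)$ by $(-b,-a,-g,1/D)$. For $N=\infty$ it follows that $\Psi\Lambda$ has the first jump in (4.3).

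### 4.3 The local model near an endpoint

Let $\psi_0(\zeta,s)$ and $\psi_1(\zeta,s)$ solve
$$\partial_s^2\psi=(\zeta+\epsilon^2s^2)\psi,$$
with Cauchy data $(1,0)$ and $(0,1)$ at $s=0$. Both are entire in $(\zeta,s)$. Zeros of $r_1$ or $\rho_1$ at the endpoint will be absorbed by Darboux–Crum transformations [5].

**Lemma 4.1.** Let $k\ge0$ be an integer, and let $\psi_\star$ be $\psi_0$ or $\psi_1$. There are a sector around the positive $s$-axis, independent of $\epsilon\ge0$, and an operator $\mathcal D=(\partial_s-\ell_k)\cdots(\partial_s-\ell_1)$ with the following properties.

(a) The $\ell_j$ are analytic in the sector and independent of $\zeta$. The function $\zeta^{-k}\mathcal D\psi_\star$ is entire in $\zeta$. The Wronskian of $\mathcal D\psi_0$ and $\mathcal D\psi_1$ is $(-\zeta)^k$.

(b) Let $\zeta$ lie in a compact subset of $\mathbb C\setminus(-\infty,0]$. Let $s$ lie in the sector, with $|s|\asymp L$ large and $\epsilon L$ small. Then, for $l=0,1$,
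$$\partial_s^l\mathcal D(\psi_0\pm h\psi_1)=\Big(\frac\zeta V\Big)^{1/4}(\pm\sqrt V)^l(\pm\sqrt V-\epsilon s)^k\,e^{\pm S(\zeta,s)}\big(1+O(L^{-1})\big),$$
where the branches are continued from $s=0$.

(c) The same formula holds with $h^\circ$ in place of $h$ on compact subsets of $\mathbb C\setminus[0,\infty)$, including both sides of the negative axis.

*Proof.* Put $F_0=\psi_\star$ and $F_j^0=F_j|_{\zeta=0}$. Define recursively
$$\ell_j=\partial_s\log F^0_{j-1},\qquad F_j=\frac1{F^0_{j-1}}\int_0^sF^0_{j-1}F_{j-1}.$$
Inductively, $F_{j-1}$ solves a Schrödinger equation with spectral parameter $\zeta$. The Wronskian of $F^0_{j-1}$ and $F_{j-1}$ vanishes at $s=0$ and has derivative $\zeta F^0_{j-1}F_{j-1}$. Hence $\zeta F_j=(\partial_s-\ell_j)F_{j-1}$. This is a Darboux transformation, and it multiplies Wronskians by $-\zeta$. So (a) holds wherever the $F_j^0$ have no zeros.

Take $\epsilon=1$. The function $F_0^0$ is positive and increasing for $s>0$, so it is asymptotic to a positive multiple of $s^{-1/2}e^{s^2/2}$ in $|\arg s|\le\pi/8$. By induction, $F_j^0$ is positive for $s>0$, behaves like a power of $s$ at $0$, and is asymptotic to a multiple of $s^{-j-1/2}e^{s^2/2}$ in a sector. It therefore has no zeros in a narrower sector. Cauchy's estimate gives $\ell_j=s+O(1/|s|)$ after narrowing once more. Rescaling $s$ by $\sqrt\epsilon$ yields
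$$\ell_j=\epsilon s+O(1/|s|) \tag{4.5}$$
uniformly in $\epsilon$. For $\epsilon=0$ the $F_j^0$ are monomials, so (4.5) still holds.

We next prove (b) for $k=0$. For $\epsilon=0$ it is exact. For $\epsilon>0$, the solution that decays at $+\infty$ is the parabolic cylinder function $U(\zeta/2\epsilon,\sqrt{2\epsilon}\,s)$. Its logarithmic derivative at $s=0$ is $-h(\zeta)$ [8, §12.2], so it is a multiple of $\psi_0-h\psi_1$.

Consider the half-strip $\epsilon\operatorname{Re}s>-c''$, $\epsilon|\operatorname{Im}s|<c''$, with $c''$ small. There $V\notin(-\infty,0]$ and $|V|\asymp1+|\epsilon s|^2$. Thus $\operatorname{Re}S$ increases along horizontal rays. The Liouville–Green theorem [17, Ch. 6, Thm. 11.1] shows that the decaying solution is a multiple of $V^{-1/4}e^{-S}(1+\varepsilon)$, where
$$|\varepsilon|\le\exp\int_s^{s+\infty}\big|V^{-1/4}\partial_s^2V^{-1/4}\big|-1=O(\epsilon).$$
By Cauchy's estimate, the derivatives of $\varepsilon$ are also $O(\epsilon)$. Normalizing at $s=0$ gives the formula for $\psi_0-h\psi_1$. The substitution $s\to-s$ gives the one for $\psi_0+h\psi_1$.

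Now apply $\mathcal D$. By (4.5), the derivatives of $\ell_j$ are $O(L^{-1})$, and so are those of $\sqrt V$. Also $|\sqrt V\pm\epsilon s|$ is bounded below. This proves (b).

Finally, $\psi_0(\zeta,s)=\psi_0(-\zeta,is)$ and $\psi_1(\zeta,s)=-i\psi_1(-\zeta,is)$. The case $k=0$ of (b) was proved without any restriction on $\arg s$. Using it at $(-\zeta,is)$ and then applying $\mathcal D$ gives (c). ∎

Consider an endpoint box in which $\nu<0$. Let $k$ be the order of the zero of $r_1$ at $\eta$. By Proposition 2.2,
$$\hat a=\mu_N\,\zeta^kh^\iota,\qquad \mu_N=\mu_\infty\big(1+O(N^{-2})\big),$$
with $\mu_N$ analytic and zero-free.

Take $\psi_\star=\psi_1$ if $\iota=1$, and $\psi_\star=\psi_0$ if $\iota=-1$. Write $\mathbf D\psi=(\mathcal D\psi,\partial_s\mathcal D\psi)^\top$, evaluated at $s=-s_\eta(z)$. Define
$$Y=h^{(\iota-1)/2}\Big(\mathbf D(\psi_0-h\psi_1),\ -\frac{\iota}{\hat a}\,\mathbf D(\psi_0+h\psi_1)\Big).$$
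Then $Y=\Xi\,\mathcal N$, where
$$\Xi=\Big(\mathbf D\psi_0,\ -\frac{\mathbf D\psi_1}{\mu_N\zeta^k}\Big)\quad(\iota=1),\qquad \Xi=\Big(-\mathbf D\psi_1,\ \frac{\mathbf D\psi_0}{\mu_N\zeta^k}\Big)\quad(\iota=-1).$$
By Lemma 4.1(a), $\Xi$ is analytic and $\det\Xi=\pm1/\mu_N$. It follows from (4.4) that
$$\Psi\Lambda Y^{-1}=\Psi^\circ\Lambda^\circ(Y^\circ)^{-1}\quad\text{is analytic in the box.} \tag{4.6}$$
All poles in the box are thereby removed exactly.

To match with $P$, put $\chi=\zeta^{\iota/4}(\sqrt V+\epsilon s)^ke^{-S(\zeta,s)}$ and
$$Y^{\rm as}=V^{-1/4}\begin{pmatrix}1&1\\-\sqrt V&\sqrt V\end{pmatrix}\chi^{\sigma_3}\begin{pmatrix}(-1)^k&0\\0&-\iota/\mu_\infty\end{pmatrix}.$$
Since $(\sqrt V+\epsilon s)(\sqrt V-\epsilon s)=\zeta$, Lemma 4.1 gives $Y=(I+O(L^{-1}))Y^{\rm as}$ on the outer sides. It gives $Y^\circ=(I+O(L^{-1}))Y^{\rm as}$ on the inner side.

The matrix $Y^{\rm as}$ has the jumps (4.3). On $\hat E$, the factor to the left of $\chi^{\sigma_3}$ has the jump $i\iota\sigma_1$, and
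$$\chi_+\chi_-=|\zeta|^{k+\iota/2}=(-1)^k\hat r/\mu_\infty .$$
On $\Sigma$, the factor $\zeta^{\iota/4}$ jumps by $-i$. By (3.6), $e^{-S}$ jumps there by $e^{2\pi i\int_z^\eta\nu}$.

The endpoint behavior of Cauchy integrals shows that $|D|\asymp|\zeta|^{\iota/4}$ near $\eta$ and $|D|\asymp1$ near $\alpha$ if $N<\infty$. If $N=\infty$, it gives $|D|\asymp|\zeta|^{k/2+\iota/4}$. In both cases $(De^g/\chi)^{\pm1}$ is locally bounded.

Hence $H=P(Y^{\rm as})^{-1}$ has no jumps and is $O(|z-\alpha|^{-1/2})$, so it is analytic in the box. Its determinant does not vanish, and $H^{\pm1}$ is uniformly bounded on the boundary.

Define $\mathcal E=\Psi\Lambda(HY)^{-1}$ in the box. It is analytic by (4.6). On the outer sides $P\Lambda P^{-1}=I+O(e^{-c'L})$. Therefore
$$\mathcal E=\begin{cases}\Psi P^{-1}\,(I+O(L^{-1}))&\text{on the outer sides},\\ \Psi^\circ\Lambda^\circ P^{-1}\,(I+O(L^{-1}))&\text{on the inner side}.\end{cases} \tag{4.7}$$
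The error matrices here do not depend on $\Psi$.

If $\nu>0$, exchange the columns and use the same construction with $-\hat b=\mu_N\zeta^kh^{-\iota}$ and $s=s_\eta$. Now $k$ is the order of the zero of $\rho_1$, and $\iota$ is replaced by $-\iota$, with $\zeta$ unchanged. This again gives (4.7).

### 4.4 The local model near a stationary point

In the box around a stationary point $z_0$, put $\tilde\Psi=\Psi^\circ\operatorname{diag}(1,B^\circ/B_\infty)$. Then
$$\tilde\Psi K_\infty=\Psi K\operatorname{diag}(1,B^\circ/B_\infty)$$
is analytic. So $\tilde\Psi$ satisfies the jump condition of the gas. Also $\tilde\Psi\Lambda_\infty=\Psi^\circ\Lambda^\circ\operatorname{diag}(1,B^\circ/B_\infty)$.

Assume first that $\nu'(z_0)<0$. Continue $g_+$, $\mathbf T_+$ and $\hat r$ analytically to the box. Define a conformal coordinate $Z$ by
$$2g_+(z)-2g_+(z_0)=\tfrac i2Z^2,\qquad Z'(z_0)=\sqrt{2\pi|\nu'(z_0)|}.$$
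Set $\mathcal E_0=\tilde\Psi\Lambda_\infty P^{-1}$ where $|\operatorname{Im}Z|<|\operatorname{Re}Z|$, and $\mathcal E_0=\tilde\Psi P^{-1}$ elsewhere. This vector has no jump on the real axis.

Let $d=D^2/\hat r$ above the axis and $d=\hat r/D^2$ below it, and put $\Pi=d\,e^{2g_+}$. Orient the four rays from left to right. The jump of $\mathcal E_0$ is $\mathbf T_+W\mathbf T_+^{-1}$, where
$$W-I=\begin{cases}iq\,\Pi\,e_{12},&\arg Z=\pi/4,\\ iq\,\Pi^{-1}e_{21},&\arg Z=-\pi/4,\\ iq(1-q^2)^{-1}\Pi^{-1}e_{21},&\arg Z=3\pi/4,\\ iq(1-q^2)^{-1}\Pi\,e_{12},&\arg Z=-3\pi/4.\end{cases} \tag{4.8}$$

The function $d$ is analytic and unimodular for $Z>0$, and $d_+/d_-=(1-q^2)^{-2}$ for $Z<0$. Hence $\log d-\frac i\pi\log(1-q^2)\log(z-z_0)$ is analytic and uniformly bounded near $z_0$. Define
$$\gamma=-\frac{\log(1-q(z_0)^2)}{2\pi},\qquad d_0=\lim_{z\to z_0,\ \nu(z)<0}\frac{D_+(z)^2}{\hat r(z)}\big(2\pi|\nu'(z_0)|(z-z_0)^2\big)^{i\gamma}. \tag{4.9}$$
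Then $|d_0|=1$ and
$$d=d_0Z^{-2i\gamma}\big(1+O(|z-z_0|\,|\log|z-z_0||)\big). \tag{4.10}$$

Put $r_0=iq(z_0)d_0e^{2g_+(z_0)}$. In (4.8), replace $iq\Pi$ by $r_0Z^{-2i\gamma}e^{iZ^2/2}$, replace $iq\Pi^{-1}$ by $-\bar r_0Z^{2i\gamma}e^{-iZ^2/2}$, and replace $1-q^2$ by $1-|r_0|^2$. The result is the classical parabolic cylinder problem, conjugated by $\sigma_1$; see [6] and [14, Appendix A]. Its solution $M$ is bounded, has determinant one, and satisfies
$$M=I+\frac iZ\big(\beta e_{12}-\bar\beta e_{21}\big)+O(Z^{-2}),\qquad \beta=\sqrt\gamma\;e^{i(\arg r_0-\pi/4-\arg\Gamma(i\gamma))}. \tag{4.11}$$
These statements are uniform for $|r_0|$ bounded away from $1$, and $M=I$ if $r_0=0$.

Define $\mathcal E=\mathcal E_0\mathbf T_+M^{-1}\mathbf T_+^{-1}$ in the box. By (4.10), its jump on the rays is
$$I+O\big(|z-z_0|\,|\log|z-z_0||\,e^{-c'L|z-z_0|^2}\big). \tag{4.12}$$

On the outer sides, $P\Lambda_\infty P^{-1}=I+O(e^{-c'L})$ wherever $\Lambda_\infty$ is used. Proposition 2.2(b) gives $PK(K^\circ)^{-1}P^{-1}=I+O(e^{CL-c'N})$ there, and this error is exponentially small when $c$ is small. The diagonal factor commutes with $e^{g\sigma_3}$ and contributes $O(N^{-2})$. Consequently (4.7) holds on the boundary of this box with $\mathcal E\,\mathbf T_+M\mathbf T_+^{-1}$ on the left-hand side.

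If $\nu'(z_0)>0$, use boundary values from below and take $Z'(z_0)=-\sqrt{2\pi\nu'(z_0)}$. The same computation applies with $q$ replaced by $-q$. The two changes of sign cancel in the term $\beta/Z$.

### 4.5 Small norm argument and derivation of $u$

For each stationary point define
$$\mathcal A=\operatorname{sgn}q(z_0)\,\sqrt{\frac{2\gamma}{\pi|\nu'(z_0)|}}\;d_0\,\exp\Big(2g(z_0)+\frac{i\pi}4-i\arg\Gamma(i\gamma)\Big),$$
with $\mathcal A=0$ if $q(z_0)=0$. Set
$$\mathcal R(z)=\sum_{z_0}\frac1{z^2-z_0^2}\Big(\operatorname{Im}\big[\mathcal A\,T(z_0)^2\big]\frac{\dot T(z)}{T(z)}-\operatorname{Im}\big[\mathcal A\,T(z_0)\dot T(z_0)\big]\Big). \tag{4.13}$$
Here and in (4.9), boundary values are taken from above if $\nu'(z_0)<0$ and from below if $\nu'(z_0)>0$. The sum has at most two terms, and it is $O(L^{-1/2})$ near $z=\pm\frac12$.

**Theorem 4.2.** Let $n\ge1$ and $0<\eta_1<\dots<\eta_{2n}<\frac12$ be arbitrary, and let Assumption 2.1 hold. Let $\mathcal S$ be a closed cone without critical directions. There are $c,L_0>0$ such that, for all
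$$N\in\mathbb N\cup\{\infty\},\qquad (y,t)\in\mathcal S,\qquad L_0\le L=|y|+|t|\le cN,$$
RH problem 1 has a unique solution, and
$$u_N=-\frac\omega2\,\partial_z\Big[\log(TT^*)+\mathcal R+\mathcal R^*\Big]_{z=1/2}+O\Big(\frac{\log L}L\Big),$$
$$x_N=y+\Big[2(g-\theta)+2\log D+\log\frac T{T^*}+\mathcal R-\mathcal R^*\Big]_{z=1/2}+O\Big(\frac{\log L}L\Big),$$
$$\sqrt{\frac{m_N}\omega}=\Big[TT^*\,(1+\mathcal R+\mathcal R^*)\Big]_{z=1/2}+O\Big(\frac{\log L}L\Big).$$
Here $g$ solves (3.1)–(3.2), $T$ is given by (4.1)–(4.2), and $\mathcal R$ by (4.13). If there is no stationary point, then $\mathcal R=0$ and the remainders are $O(L^{-1})$. The implied constants do not depend on $N$, $y$ or $t$.

*Proof.* Outside the boxes and their reflections, put $\mathcal E=\Psi P^{-1}$. This vector is even, has no jumps, and is regular at $\pm\frac12$. At $0$ it has at most a simple pole, which evenness excludes. It tends to $(1,0)$ at infinity.

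Thus $\mathcal E$, as a function of $z^2$, solves a normalized RH problem on the images of the box sides and the rays. Denote its jump by $I+W_{\mathcal E}$, and orient the boundary of each stationary box clockwise. Sections 4.3 and 4.4 give the following.

* On the boundary of a stationary box, $W_{\mathcal E}=\mathbf T_+(M-I)\mathbf T_+^{-1}+O(L^{-1})$, with $\mathbf T_-$ in place of $\mathbf T_+$ if $\nu'(z_0)>0$.
* On all other sides, $W_{\mathcal E}=O(L^{-1})$.
* On the rays, (4.12) gives $\|W_{\mathcal E}\|_1=O(L^{-1}\log L)$ and $\|W_{\mathcal E}\|_\infty=O(L^{-1/2}\log L)$.

In total, $\|W_{\mathcal E}\|_\infty\to0$ and $\|W_{\mathcal E}\|_2=O(L^{-1/2})$. The contours form a compact family of finite unions of analytic arcs, so their Cauchy operators are uniformly bounded. For large $L$ the Neumann series gives a unique solution. Reversing the transformations gives existence and uniqueness for RH problem 1.

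Near $z=\pm\frac12$, the solution is $(1,0)$ plus the Cauchy transform of $(1,0)W_{\mathcal E}$, up to $O(\|W_{\mathcal E}\|_2^2)$. By (4.11) and the residue theorem,
$$\mathcal E=(1,0)+\sum_{z_0}\frac{iz_0}{z^2-z_0^2}\,(1,0)\,\mathbf T(z_0)\big(\mathcal Ae_{12}-\bar{\mathcal A}e_{21}\big)\mathbf T(z_0)^{-1}+O\Big(\frac{\log L}L\Big).$$
On the band, $T^*=-i\overline T$ and $\dot T^*=-i\overline{\dot T}$. Together with $\det\mathbf T=-2z$, this gives at $z_0$
$$(1,0)\mathbf Te_{12}\mathbf T^{-1}=\frac{(T\dot T,\,-T^2)}{2z_0},\qquad (1,0)\mathbf Te_{21}\mathbf T^{-1}=\frac{\overline{(T\dot T,\,-T^2)}}{2z_0}.$$

Now $X=(\mathcal E_1T+\mathcal E_2\dot T)De^{g-\theta}$. Since $A(\pm\frac12)$ is real, $T$ is bounded away from zero near $\pm\frac12$. In fixed disks around these points we obtain
$$X=e^{g-\theta}D\,T\,\big(1+\mathcal R+O(L^{-1}\log L)\big).$$
The three formulas follow from (2.1) and Cauchy's estimate. If there is no stationary point, then $W_{\mathcal E}=O(L^{-1})$ on the whole contour. ∎

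**Remark 4.3.** For $N=\infty$ we have $\alpha_l=\eta_l$ and $\Sigma=\emptyset$, and $g$ is given by (3.3). If also $n=1$, then $\vartheta$ is a Jacobi theta function, and the algebraic factor in (4.1) contributes the constant
$$\frac{4\omega(\eta_2^2-\eta_1^2)}{(1-4\eta_1^2)(1-4\eta_2^2)}$$
to $u$. This is the elliptic wave of [19]. Note that the formula for $x$ contains the quotient $T/T^*$, where the theorems of [19] print the product of the two theta ratios.

**Corollary 4.4.** Let $(y,t)\in\mathcal S$ and $L\to\infty$.

(a) If $L=o(N^{2/3})$, then $u_N(y,t)-u_\infty(y,t)\to0$ and $x_N(y,t)-x_\infty(y,t)\to0$.

(b) Let $n=1$ and $L=O(N^{2/3})$. There is $y'=y+O(1)$ such that $u_N(y,t)=u_\infty(y',t)+o(1)$ and
$$x_N(y,t)=x_\infty(y',t)+\frac{b_1\,(y-v(\eta_1)t)^3+b_2\,(y-v(\eta_2)t)^3}{N^2}+o(1).$$
The constants $b_1,b_2$ are positive and depend only on $\eta_1,\eta_2$. In particular, the exponent $2/3$ in (a) is sharp.

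*Proof.* In both cases $L/N\to0$. The endpoints and the stationary points therefore differ from those of the gas by $o(1)$. So do $\tau$, $A$, $\Delta$ and $D(\frac12)$, by dominated convergence after mapping each band to a fixed interval. Also $\mathcal R\to0$. Only $\varphi-\Delta$ and $(g-\theta)(\frac12)$ remain, and their changes are given by (3.7). This proves (a).

For (b), note that $\varphi-\Delta=\pi^{-1}\operatorname{Im}g_+(0)$. In the gas, increasing $y$ increases this quantity at the rate $U>0$. It increases $y+2(g-\theta)(\frac12)$ at the rate $2p(\frac12)>0$. Choose $y'$ so that the values of $\varphi-\Delta$ agree. Then the values of $u$ agree up to $o(1)$, and (3.7) gives
$$x_N(y,t)-x_\infty(y',t)=\sum_\eta\frac{\epsilon^2s_\eta^\infty(\eta)^3}{3}\Big(G_\eta(\tfrac12)-\frac{p(\frac12)}{\pi U}\operatorname{Im}G_{\eta,+}(0)\Big)+o(1).$$

The function $\operatorname{Re}G_\eta$ extends harmonically to the right half-plane minus $E$. It vanishes on the boundary except at $\eta$, where it equals $\operatorname{Re}\zeta^{-1/2}+o(1)$. By the minimum principle it is positive, so $G_\eta(\frac12)>0$. By the Cauchy–Riemann equations, $\operatorname{Im}G_\eta$ increases to $0$ along the positive imaginary axis. Hence $\operatorname{Im}G_{\eta,+}(0)<0$. Each bracket is therefore positive, and (3.4) gives the stated formula.

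Finally, $RTT^*$ is a monic linear polynomial in $z^2$. It vanishes at $z=\eta_1$ when $\varphi=0$ and at $z=0$ when $\varphi=\frac12$. So the leading term of $u$ is a nonconstant periodic function of $\varphi$. With the slowly varying parameters frozen, the leading term of $x$ has $y$-derivative $1/(TT^*)(\frac12)>0$, because $\det\mathbf T=-2z$. Thus, at $L\asymp N^{2/3}$, the multisoliton profile is a translate of a nonconstant periodic wave. It differs from the gas unless the translation is a multiple of the period. ∎
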